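\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage,enumerate}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\sx{\mathsf x}
\newcommand\sy{\mathsf y}
\newcommand\sh{\mathsf h}
\newcommand\Kel{K_{\mathrm{el}}}
\newcommand\eps{\varepsilon}
\newcommand\spec{\operatorname{spec}}
\newcommand\dens{\operatorname{dens}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ch{\operatorname{ch}}
\newcommand\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

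\begin{document}

\title{Opening all the gaps allowed by magnetic gap-labelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a free, minimal, uniquely ergodic action of $\Z^p$ on a Cantor set and a nonzero constant magnetic field on $\R^p$. We prove a converse to the gap-labelling theorem. For $p\ge3$, and for $p=2$ in a layer of positive thickness, there is a magnetic Schr\"odinger operator affiliated to the twisted crossed product for which every positive element of the magnetic gap-labelling group labels an open gap. Its potential is scalar, smooth and bounded below, though not above, and its spectrum is a Cantor set at all energies. For every $p\ge2$, any finite set of labels, and even of $K$-theory classes with distinct positive traces, is attained by a bounded pattern-equivariant potential. In zero field the same results hold with real $K$-theory. We deduce that for $2\le p\le5$ the gap labels of Schr\"odinger operators are exactly the positive elements of the group of frequencies.
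\end{abstract}

\maketitle

\section{Introduction}

Bellissard's gap-labelling theorem \cite{Bel} confines the values taken in spectral gaps by the integrated density of states of an aperiodic Schr\"odinger operator to a countable group, the range of the trace on the $K_0$-group of the algebra of observables. Benameur and Mathai \cite{BM} studied this group in the presence of a constant magnetic field, where it is called the {\em magnetic gap-labelling group}. They expressed it by an index formula, analysed it in 2D and 3D, and conjectured an upper bound for it in all dimensions.

All such results are necessary conditions. They do not say whether the numbers produced by $K$-theory occur in the spectrum of any Schr\"odinger operator. The difficulty is that a scalar potential is a very special element of the algebra. It is local and real, whereas a general projection is nonlocal and carries Chern numbers of all even degrees. The converse problem has a weak form, which asks for each label separately, and a strong form, which asks for one operator with all its gaps open; see \cite{DEF}.

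In 1D the strong form is the Dry Ten Martini Problem. It has been solved for generic potentials over a large class of strictly ergodic systems \cite{ABD}, for Sturmian potentials \cite{BBL} and for the almost Mathieu operator \cite{AYZ,BF}. In higher dimensions, smooth periodic potentials in zero field give only finitely many gaps \cite{Par}. Cantor spectrum is known for special almost periodic operators \cite{DFG,HLQZ}, and gaps have been opened for monotone quasi-periodic lattice operators in a perturbative regime \cite{KPS}. Some topological phases of lattice models have been transferred to the continuum in the limit of a strong field \cite{SW}. To our knowledge, even the weak form has been open for a general aperiodic solid in a given magnetic field.

Here we solve the weak form for all $p\ge2$ and the strong form for all $p\ge3$, for every free, minimal, uniquely ergodic Cantor system and every constant field. The main result is Theorem \ref{thm:all}: any smooth pattern-equivariant potential can be changed, by a perturbation that is small outside a set of small density, so that {\em all} the gaps allowed by $K$-theory are open. The theorem also covers the quantum Hall geometry, that is, $p=2$ in a layer of positive thickness. Theorem \ref{thm:finite} realises finitely many prescribed $K$-theory classes by a bounded potential. So the magnetic gap-labelling group is the exact answer to the spectral question which it was introduced to bound.

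Our results have two limitations. The potential of Theorem \ref{thm:all} is unbounded above, although the operator is affiliated to the usual algebra; we claim no genericity in the supremum norm. Also, in the plane of zero thickness we only prescribe finitely many gaps at a time.

When the field vanishes the operators are real, and the correct group is the range of the trace on {\em real} $K$-theory. This has a consequence for Bellissard's original conjecture that the labels belong to the group of frequencies. The proofs in \cite{BBG,BO,KP} rely on an integrality property of the Chern character which is not available for $p\ge4$; see \cite{ADRS,Mat}. The conjecture is known for $p\le3$ \cite{BKL}, and up to a factor of two for $p=4,5$ \cite{Mat}. Theorem \ref{thm:real} removes this factor for the Schr\"odinger operators themselves. None of our theorems depends on the conjectures of \cite{BM}. Appendix \ref{app} shows that their magnetic frequency group can be strictly larger than the group of labels, even for strongly minimal actions in 3D.

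The proof has three parts. We first show that, at almost any energy, a gap with any prescribed topological invariants can be opened by a {\em nonlocal} perturbation of arbitrarily small rank per unit volume (Section \ref{sect:rank}). We then replace each rank-one term by a potential well, tuned to that energy and joined to the solid by thin tunnels (Section \ref{sect:res}). The complex phases are produced by coiling the tunnels in the magnetic field. Finally, we iterate, keeping a reserve of wells near every energy of the spectrum (Section \ref{sect:all}).

Several ingredients are adapted from earlier work. Cutting operators along F{\o}lner tiles is in the spirit of Phillips \cite{Phi}. The tunnelling estimates follow Agmon \cite{Agm} and Helffer--Sj\"ostrand \cite{HS}. Prescribing a finite part of a spectrum through graphs goes back to Colin de Verdi\`ere \cite{CdV}. Resonant decorations were used to create gaps by Schenker--Aizenman \cite{SA}, and thin fibres to create nonlocal terms by Camar-Eddine--Seppecher \cite{CS}.

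\tableofcontents

\section{Magnetic Schr\"odinger operators}

Let $p\ge2$, and let $\Z^p$ act freely and minimally on a Cantor set $\Sigma$, with a unique invariant probability measure $\mu$. The action is written $(n,\omega)\mapsto T^n\omega$. The physical space $M$ is either $\R^p$ or, when $p=2$, the {\em layer} $\R^2\times(0,1)$ with Dirichlet boundary conditions. The thickness plays no role. We put $d=\dim M$.

A skew-symmetric $(p\times p)$ matrix $\Theta$ determines the field $B=2\pi\sum_{j<k}\Theta_{jk}\,dx_j\wedge dx_k$. Let $A$ be its linear vector potential in the symmetric gauge, and $\nabla_A=\nabla+iA$. For $V:M\to(-\infty,+\infty]$ bounded below, the form $\int|\nabla_Au|^2+V|u|^2$ defines
$$
H_V=\nabla_A^*\nabla_A+V
$$
as a self-adjoint operator on the closure of the form domain. Resolvents, and other functions of an operator that vanish at infinity, are always extended by zero to $L^2(M)$.

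We divide $M$ into the {\em cells} $Q_n$ lying over $n+[0,1)^p$, $n\in\Z^p$. All objects below are families indexed by $\omega\in\Sigma$, covariant under translations by $\Z^p$; for wave functions and operators these are the magnetic translations $U_n$. We usually omit $\omega$. A covariant set or function is {\em equivariant} if its restriction to each bounded region is locally constant in $\omega$. A covariant operator $b$ is equivariant if it has finite propagation and its blocks $1_{Q_m}b\,1_{Q_n}$ are locally constant in $\omega$. A smooth equivariant potential is bounded (in the layer, smooth means smooth up to the boundary). The {\em density} of a covariant union of cells is the probability that it contains $Q_0$.

The norm closure of the equivariant operators with compact blocks is the algebra of observables
$$
\cA\cong\big(C(\Sigma)\rtimes_\sigma\Z^p\big)\otimes\mathcal K,\qquad\text{with trace}\quad
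\tau(b)=\int_\Sigma\operatorname{Tr}(1_{Q_0}b_\omega1_{Q_0})\,d\mu(\omega),
$$
where $\sigma$ is the multiplier of the $U_n$. By minimality, $\tau$ and each representation $b\mapsto b_\omega$ are faithful.

\medskip
\noindent{\bf Convention.} If $B=0$, all functions and operators are real, $\cA$ denotes the corresponding real $C^*$-algebra, and $K_0(\cA)$ is its real $K$-theory.
\medskip

A semibounded operator $H$ is {\em affiliated} if $e^{-H}\in\cA$, or equivalently $R=(H+c)^{-1}\in\cA$ for large $c$. Its integrated density of states is $N_H(E)=\tau(1_{(-\infty,E]}(H))$, and $\spec H$ is the support of $dN_H$. If $E\notin\spec H$, this spectral projection defines a class $[H<E]\in K_0(\cA)$ with trace $N_H(E)$.

For operators with a common lower bound, $H_k\to H$ will mean that $e^{-H_k}\to e^{-H}$ in norm, or equivalently that the resolvents converge in norm. If then $E\notin\spec H$, we have $E\notin\spec H_k$ and $[H_k<E]=[H<E]$ for large $k$. For self-adjoint $C\in\cA$, the form sum $H+C$ is affiliated, since
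\begin{equation}\label{eq:res}
(H+C+c)^{-1}=R^{1/2}\big(1+R^{1/2}CR^{1/2}\big)^{-1}R^{1/2}.
\end{equation}
We record two standard facts in the form that we need.

\begin{lemma}\label{lem:conv}
If $V$ is equivariant and bounded below, then $H_V$ is affiliated. Let $V_k$ be such potentials, with a common lower bound, whose restrictions to $Q_0$ are determined by a single clopen partition of $\Sigma$. Then $H_{V_k}\to H_V$ in each of the following cases.
\begin{enumerate}
\item $V_k$ increases to $V$.
\item $V_k=V+W_k$, where the $W_k$ are uniformly bounded and tend to $0$ almost everywhere.
\item $V$ is infinite on a locally finite union of disjoint closed balls and bounded elsewhere, and $V_k=V+\infty\cdot1_{O_k}$. Here the closed sets $O_k$ decrease to a set which, outside the balls, is a locally finite union of points, or of smooth arcs if $d\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
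Take translates $\chi_n$, $n\in\Z^p$, of a cutoff varying on the scale $L$, with $\sum\chi_n^2=1$. Let $R_n$ be the Dirichlet resolvent on a box of size $O(L)$ containing the support of $\chi_n$. Then
$$
R=\sum_n\chi_nR_n\chi_n-R\sum_n[H_V,\chi_n]R_n\chi_n .
$$
The first sum lies in $\cA$. The second term has norm $O(1/L)$, with a constant depending only on the lower bound of $V$. This proves the first claim and reduces the second to finitely many boxes. On a box the resolvents converge strongly, by monotone convergence of forms \cite{Sim} in cases (1) and (3), and by the resolvent identity in case (2). In case (3) we use that the points and arcs have zero capacity, cf.~\cite{RT}. The resolvents are self-adjoint and uniformly bounded as maps into $H^1_0$, so they converge in norm by Rellich's theorem.
\end{proof}

\begin{lemma}[Law of inertia]\label{lem:inertia}
Let $H_1,H_2$ be affiliated, with forms $\mathfrak h_1,\mathfrak h_2$. Suppose that an invertible $Y\in1+\cA$ maps the form domain of $H_1$ onto that of $H_2$, and that $\mathfrak h_2(Yu)=\mathfrak h_1(u)$. If $H_1$ is invertible, then so is $H_2$, and $[H_1<0]=[H_2<0]$. The same holds over $M_2(\cA)$.
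\end{lemma}

\begin{proof}
Applying $Y$ to the spectral splitting of $H_1$, we write the form domain of $H_2$ as $\cD_-+\cD_+$, with $\pm\mathfrak h_2(u)\ge\delta\|u\|^2$ on $\cD_\pm$ for some $\delta>0$. For $u=u_-+u_+$ in the domain of $H_2$,
$$
\re\langle H_2u,u_+-u_-\rangle=\mathfrak h_2(u_+)-\mathfrak h_2(u_-)\ge\tfrac\delta2\|u\|\,\|u_+-u_-\|,
$$
so $H_2$ is invertible. Let $\Pi_j$ be the negative spectral projection of $H_j$. Since $H_2$ is semibounded, $\Pi_2$ is bounded below on $\cD_-$. If $v$ lies in the range of $\Pi_2$ and is orthogonal to $\cD_-$, then $u=H_2^{-1}v$ satisfies $0\le\mathfrak h_2(u_+)=\mathfrak h_2(u)+\mathfrak h_2(u_-)\le\mathfrak h_2(u)$, whence $v=0$. Thus $\Pi_2Y\Pi_1$ is an isomorphism between the two ranges, and its polar part is an equivalence in $\cA$.
\end{proof}

\section{The magnetic gap-labelling group}

In this section we state the main results. We then show that every $K$-theory class can be supported, up to elementary classes, on a set of arbitrarily small density.

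\subsection{Statement of the results}

\begin{definition}
The {\em gap-labelling group} is $\cG=\tau(K_0(\cA))\subset\R$. A covariant family of smooth real potentials $V_\omega$, defined for almost every $\omega$ and uniformly bounded below, is {\em admissible} if $e^{-H_{V_\omega}}$ agrees almost everywhere with an element of $\cA$. The {\em gap labels} of $H_V$ are the values of $N_{H_V}$ on the bounded components of $\R\setminus\spec H_V$.
\end{definition}

For $B\ne0$, $\cG$ is the magnetic gap-labelling group of \cite{BM}. It always contains the group of frequencies $\Z[\mu]=\mu(C(\Sigma,\Z))$, so it is dense. The gap-labelling theorem says that the gap labels of an admissible potential lie in $\cG\cap(0,\infty)$.

\begin{theorem}[All gaps open]\label{thm:all}
Let $M$ be $\R^p$ with $p\ge3$, or the layer. Let $V^\circ$ be a smooth equivariant potential and $\eps>0$. There is an admissible potential $V$, with $|V-V^\circ|<\eps$ outside a union of cells of density less than $\eps$, such that the set of gap labels of $H_V$ is exactly $\cG\cap(0,\infty)$. In particular $N_{H_V}$ is continuous, and $\spec H_V$ is perfect and nowhere dense.
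\end{theorem}

\begin{theorem}[Bounded potentials]\label{thm:finite}
Let $M$ be $\R^p$ with $p\ge2$, or the layer. Let $\sx_1,\dots,\sx_m\in K_0(\cA)$ satisfy $0<\tau(\sx_1)<\dots<\tau(\sx_m)$. There are a smooth equivariant potential $V$ and energies $E_j\notin\spec H_V$ such that $[H_V<E_j]=\sx_j$ for all $j$.
\end{theorem}

\begin{theorem}[Zero field]\label{thm:real}
If $B=0$ and $p\le5$, then $\cG=\Z[\mu]$. Hence a number is a gap label of some operator $-\Delta+V$ with $V$ admissible if and only if it is a positive element of $\Z[\mu]$.
\end{theorem}

\begin{remark}
For $p=2$ and flux $\theta=\Theta_{12}\ne0$, one has $\cG=\Z[\mu]+\Z\theta$ by \cite[Section 5]{BM}. Theorem \ref{thm:all} then gives a single operator in the layer with an open gap for every positive number $s+k\theta$, where $s\in\Z[\mu]$ and $k\in\Z$.
\end{remark}

\subsection{Elementary classes}

A {\em marking} $S$ consists of $\nu(T^n\omega)$ labelled marks in each cell $Q_n$, where $\nu\in C(\Sigma,\Z)$ is nonnegative. Its density is $\dens S=\mu(\nu)$. A nonempty marking has positive density, and has nonempty sub-markings of arbitrarily small density. An {\em equivariant family} $(f_a)_{a\in S}$ attaches to each mark a compactly supported $L^2$ function, covariantly and in a locally constant way. Up to magnetic translation there are only finitely many $f_a$.

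We write $f\otimes g=\langle g,\cdot\rangle f$. A projection is {\em elementary} if it equals $\sum_{a\in S}e_a\otimes e_a$ for an orthonormal equivariant family. Its class $[S]$ is the image of $\nu$ under the natural map from the coinvariants $C(\Sigma,\Z)_{\Z^p}$ to $K_0(\cA)$. We denote the range of this map by $\Kel$, so that $\tau(\Kel)=\Z[\mu]$.

Freeness is used in two ways. First, the marks of a marking can be coloured equivariantly with finitely many colours so that marks of one colour are far apart. Local choices can therefore be made equivariantly, one colour at a time. Second, there is a sequence of equivariant partitions of $M$ into {\em tiles}, each a finite union of cells, such that for every $L$ the proportion of a tile lying within distance $L$ of its complement tends to zero uniformly \cite{For}. By {\em large tiles} we mean a partition far out in this sequence. By unique ergodicity, the averages of a function in $C(\Sigma)$ over large tiles are uniformly close to its integral.

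\begin{lemma}\label{lem:marks}
\begin{enumerate}
\item If $\dens S<\dens S'$, there is an equivariant injection $S\to S'$ moving marks by a bounded distance.
\item If $\sy\in\Kel$ and $0<\tau(\sy)<\dens S'$, then $\sy=[S]$ for a sub-marking $S\subset S'$.
\item An equivariant union of cells of density at most $\eta$ lies in a connected equivariant open set meeting cells of density $O(\eta^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), each large tile contains more marks of $S'$ than of $S$. For (2), represent $\sy$ by $\nu\in C(\Sigma,\Z)$, and keep in each large tile as many marks as the sum of $\nu$ over the tile. For (3), choose a maximal $\ell$-separated equivariant set of cell centres. Join those at distance at most $3\ell$ by segments, join each given cell to a nearest one, and thicken slightly. The resulting density is $O(\ell^{1-p}+\eta\ell)$. Take $\ell=\eta^{-1/2}$.
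\end{proof}

\begin{lemma}[Cutting lemma]\label{lem:cut}
Let $\chi$ be the indicator function of an equivariant set, and let $b\in\chi\cA\chi$ satisfy $0\le b\le1$ and $\tau(b)<\infty$. For every $\eta>0$ there are orthogonal elementary projections $q_0,q_1\le\chi$ with
$$
\|b-q_1-q_0bq_0\|<\tfrac14,\qquad \tau(q_0)\le402\,\tau(b-b^2)+\eta .
$$
\end{lemma}

\begin{proof}
Compress $b$ to a large elementary projection $q\le\chi$ that commutes with the cells, and then approximate inside $q\cA q$. This gives an equivariant $b'$, $0\le b'\le q$, with $\|b-b'\|<1/40$ and with $\tau(b'-b'^2)$ as close as we wish to $\tau(b-b^2)$.

Take large tiles. Let $G$ be the union of the cells whose distance to the other tiles exceeds the propagation of $b'$. Then $b_G=1_Gb'1_G$ is a direct sum of finite matrices, one for each tile. With $\theta=1/400$, put
$$
q_1=1_{[1-\theta,1]}(b_G),\qquad q_2=1_{[0,\theta]}(b_G)\,q1_G,\qquad q_0=q-q_1-q_2 .
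$$
These projections commute with the tiles, so they are elementary. We have $\|(1-b')q_1\|^2\le\|q_1(1-b')q_1\|\le\theta$, and likewise $\|b'q_2\|^2\le\theta$. Hence $\|b'-q_1-q_0b'q_0\|\le4\sqrt\theta=1/5$, which gives the first estimate. Moreover
$$
\tau(q_0)\le\tau(q-q1_G)+\frac{\tau(b_G-b_G^2)}{\theta(1-\theta)} .
$$
As the tiles grow, the first term tends to $0$, and $\tau(b_G-b_G^2)$ tends to $\tau(b'-b'^2)$.
\end{proof}

\begin{corollary}\label{cor:small}
Every class in $K_0(\cA)$ is congruent modulo $\Kel$ to the class of a projection $P\le q_0$, where $q_0$ is elementary and has arbitrarily small trace.
\end{corollary}

\begin{proof}
Since $\cA$ is the stabilisation of a unital algebra, the class is congruent to that of a projection $b$. In Lemma \ref{lem:cut}, $b$ is then within $1/2$ of the projection $q_1+P$, where $P=1_{(1/2,1]}(q_0bq_0)$.
\end{proof}

\section{Opening a gap by a perturbation of small rank}\label{sect:rank}

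Fix a small $\varrho>0$. A {\em slot} is a closed ball of radius $\varrho$ in the interior of a cell. A {\em medium} is an operator $H=H_V$, where $V=+\infty$ on an equivariant family of disjoint slots, and $V$ agrees with a smooth equivariant potential on their complement $\Omega$. In this section we open a gap of a medium by a perturbation which is not yet a potential.

\begin{proposition}\label{prop:rank}
Let $H$ be a medium, $\sx\in K_0(\cA)$ and $\eta>0$. For all but countably many $E\in\R$ there is an operator
$$
K=\sum_{a\in S}\epsilon_a\,f_a\otimes f_a,\qquad\epsilon_a=\pm1,\quad f_a\in L^2(\Omega),
$$
with equivariant data, such that:
\begin{enumerate}
\item $\dens S<\eta$, and all the $f_a$ are supported in one equivariant union of cells of density less than $\eta$;
\item $E\notin\spec(H+K)$ and $[H+K<E]\in\sx+\Kel$;
\item $|N_{H+K}(E)-N_H(E)|<\eta$.
\end{enumerate}
\end{proposition}

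\begin{proof}
The range projection of $K$ has trace at most $\dens S$, so (3) follows from (1) by the min-max principle for $\tau$. We construct $K=K_1+K_2$ in two steps.

{\em Step 1: opening some gap.} Take large tiles, and let $Z$ be the union of the cells that touch another tile. We may assume that $Z$ has density less than $\min(\eta,1)/2$. Put $\chi=1_{Z\cap\Omega}$. The operator $H+\infty\cdot\chi$ is a direct sum of translates of finitely many operators with compact resolvent, so its spectrum is countable. Let $E$ lie outside this spectrum and be a continuity point of $N_H$. By Lemma \ref{lem:conv}(1), $h=H+\Lambda\chi-E$ is invertible for some $\Lambda>0$. Put
$$
D=1-\Lambda\chi h^{-1}\chi\ \in\ 1+\chi\cA\chi .
$$
If $Dv=0$, then $u=h^{-1}v$ solves $(H-E)u=0$. As $N_H$ has no jump at $E$, this forces $v=0$ for almost every $\omega$. Therefore $\tau(1_{[-\delta,\delta]}(D))$, which is finite for $\delta<1$, tends to $0$ with $\delta$.

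Let $m=\max(|D|,\delta)^{1/2}$ and $b=\frac12(1-Dm^{-2})$, so that $D=m(1-2b)m$. Then $b$ satisfies the hypotheses of Lemma \ref{lem:cut}, and $\tau(b-b^2)\le\tau(1_{[-\delta,\delta]}(D))$. For small $\delta$ we obtain $q_0,q_1\le\chi$ with $\tau(q_0)<\eta/2$. The operator $1-2b+2q_0$ is within $1/2$ of
$$
1-2q_1+2q_0(1-b)q_0,
$$
which is $-1$ on the range of $q_1$ and at least $1$ on its complement. Hence $D+J$ is invertible, where $J=2mq_0m\ge0$ belongs to $\chi\cA\chi$. Equivalently, $1-\Lambda\chi h^{-1}\chi(1+J)^{-1}$ is invertible. By the Birman--Schwinger principle, so is
$$
h-\Lambda\chi(1+J)^{-1}\chi=H-E+cc^*,\qquad c=\sqrt{2\Lambda}\,(1+J)^{-1/2}mq_0\in\chi\cA q_0 .
$$
This remains true when $c$ is replaced by a nearby equivariant $c'\in\chi\cA q_0$. If $q_0=\sum e_a\otimes e_a$, we set $K_1=c'c'^*=\sum c'e_a\otimes c'e_a$.

{\em Step 2: correcting the class.} Put $h_1=H+K_1-E$. Corollary \ref{cor:small} gives a projection $P\le\sum_{a\in S'}e'_a\otimes e'_a$ whose class is congruent to $\sx-[h_1<0]$, with $\dens S'<\min(\eta,1)/2$. By Lemma \ref{lem:marks}(1) we may place the marks of $S'$ in distinct cells outside $Z$. In the cell of $a$ choose $\psi_a\in C_c^\infty(\Omega)$ with $\langle\psi_a,(H-E)\psi_a\rangle=1$. This is possible because $H-E$ is positive on functions with small support. Let $F=\sum((H-E)\psi_a)\otimes e'_a$. Since $K_1\psi_a=0$, we have $PF^*h_1^{-1}FP=P$. The two Schur complements show that
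$$
\begin{pmatrix}h_1&FP\\ PF^*&\frac12P\end{pmatrix}
$$
is congruent both to $h_1\oplus(-\frac12P)$ and to $(h_1-2FPF^*)\oplus\frac12P$, the second summand acting on the range of $P$. By Lemma \ref{lem:inertia}, $h_1-2FPF^*$ is invertible and its negative class is $[h_1<0]+[P]$. Finally approximate $P$ by an equivariant $P'$, and set $K_2=-2\sum_{a\in S'}FP'e'_a\otimes FP'e'_a$.
\end{proof}

\section{Resonators}\label{sect:res}

In this section we reproduce the effect of $K$, at the single energy $E$, by a scalar potential. We first describe the wells that serve as resonators. Lemma \ref{lem:tunnel} shows that the exponentially small tail of a well can be given essentially any shape on the boundary of an obstacle surrounding it. In Proposition \ref{prop:one} the obstacles are made so thin that the medium hardly feels them.

\subsection{Wells}

In a slot with centre $c$, put $A_c=A-A(c)$. A {\em well} of radius $r\in(\varrho/2,\varrho)$ is the potential equal to $s-|A_c|^2$ on $\mathbb B_r=\{|x-c|<r\}$, for some $s\in\R$, and to $+\infty$ on the rest of the slot. Its operator is gauge equivalent to $-\Delta-2iA_c\cdot\nabla+s$ on $\mathbb B_r$. The rotation field $A_c\cdot\nabla$ commutes with $\Delta$ and with dilations. So the eigenvalues are
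$$
s+\lambda_j/r^2+\beta_j,\qquad j\ge0,
$$
where $\lambda_0<\lambda_1\le\cdots$ are the Dirichlet eigenvalues of the unit ball, $\beta_0=0$, and $\beta_j=O(\sqrt{\lambda_j})$ does not depend on $r$. We take $\varrho<1$ so small that all the levels with $j\ge1$ exceed the {\em ground energy} $s+\lambda_0/r^2$ by at least $3$.

\subsection{The tail of a well}

Assume $d\ge3$. Fix a medium with potential $V$, and one of its slots. Place in the slot a well with ground energy $E$ and normalised ground state $e$.

An {\em obstacle} around the slot is a compact set $O\subset M$, meeting no other slot, which is the image of a slightly larger concentric ball under a diffeomorphism equal to the identity near the slot. Let $\widehat O$ be a smooth open neighbourhood of $O$, with collar $\cC=\widehat O\setminus O$ so thin that the Dirichlet spectrum of $H_V$ on $\cC$ lies above $E+1$. Let $\chi\in C_c^\infty(\widehat O)$ be a cutoff equal to $1$ near $O$. For $g\in C^\infty(\partial O)$, let $\cP g$ solve $(H_V-E)u=0$ in $\cC$, with $u=g$ on $\partial O$ and $u=0$ on $\partial\widehat O$. Put
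$$
f_g=(H_V-E)(\chi\cP g)=[H_V,\chi]\cP g\ \in\ C_c^\infty(\cC).
$$

\begin{lemma}\label{lem:tunnel}
Let $g\in C^\infty(\partial O)$, with $g\ge0$ if $B=0$. Then $f_g$ is an $L^2$-limit of functions $f\in L^2(\cC)$ with the following property. For every $\kappa\in\R$ and all large $k$ there are bounded real potentials $V_k$ on $\widehat O$, and compactly supported $w_k\in H^2(\widehat O)$, such that:
\begin{enumerate}[(a)]
\item $V_k$ tends uniformly to the potential of the well on $\mathbb B_r$, to $+\infty$ on $O\setminus\mathbb B_r$, and to $V$ on $\cC$;
\item $(H_{V_k}-E)w_k\to f$ in $L^2$, $\ \langle w_k,(H_{V_k}-E)w_k\rangle=\kappa$, and $\langle e,w_k\rangle\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: the phases.} Call $\Phi$ a {\em profile} if it is a smooth function on $O\setminus\{c\}$ without critical points, equal to $|x-c|$ on the slot and to $1$ on $\partial O$. By the definition of an obstacle there is a profile $\Phi_0$ which is radial on a neighbourhood of the slot. For a profile $\Phi$, let $\vartheta(x)$ be the integral of $A$ along the gradient line from $c$ to $x$. It is smooth on $O$. We claim that $f_g$ is a limit of functions $f_{g'}$ with
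\begin{equation}\label{eq:data}
g'=e^{-i\vartheta}\alpha,\qquad\alpha\in C^\infty(\partial O),\quad\alpha>0,
\end{equation}
for suitable profiles. This is clear if $B=0$, so suppose that $B\ne0$.

We have $f_g=\int_{\partial O}g(y)\,\mathsf p_y\,dy$, with $y\mapsto\mathsf p_y\in L^2(\cC)$ continuous, because $\nabla\chi$ is supported away from $\partial\cC$. So $f_g$ is close to a finite sum $\sum z_j\mathsf p_{y_j}$ with $z_j\ne0$. It suffices to find a profile for which each $e^{-i\vartheta(y_j)}$ is close to $z_j/|z_j|$; we can then concentrate $\alpha$ near the $y_j$, with masses $|z_j|$.

Choose curves $\gamma_j$ from $c$ to $y_j$, parametrised by $t=\Phi_0$, which are gradient lines of $\Phi_0$ near the slot and near $\partial O$. Since $d\ge3$, the restriction of $B$ to a round sphere is not zero. So a round level set of $\Phi_0$ outside the slot carries loops with any given holonomy. Letting $\gamma_j$ run along such a loop during a short interval of $t$, we bring its holonomy as close as we wish to $z_j/|z_j|$. After a small perturbation the curves meet only at $c$, again because $d\ge3$.

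Take coordinates $(t,z)$ near $\gamma_j$ in which the curve is $z=0$. Along it we can write $\langle\dot\gamma_j,\cdot\rangle/|\dot\gamma_j|^2=dt+v_j(t)\cdot dz$, and $v_j$ vanishes near the slot and near $\partial O$. Add to $\Phi_0$ the functions $\zeta(z/\delta)\,v_j(t)\cdot z$, where $\zeta$ is a cutoff equal to $1$ near $0$. The result $\Phi$ has $\partial_t\Phi=1+O(\delta)$, so it is a profile for small $\delta$. Its gradient is tangent to each $\gamma_j$. This proves the claim.

It remains to prove (a) and (b) for $f=f_{g'}$, with $g'$ as in \eqref{eq:data}.

{\em Step 2: an approximate solution.} Extend $\vartheta$ smoothly and change gauge by it. Then $g'=\alpha$, we have $A\cdot\nabla\Phi=0$ on $O$, and $A=A_c$ on the slot. Extend $\alpha$ to a smooth positive function on $O$, equal to $1$ on the slot. On the shell $\cS=O\setminus\mathbb B_r$ put
$$
W_k=\alpha\cosh\big(k(1-\Phi)\big).
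$$
Continue $W_k$ to $\mathbb B_r$, as a $C^1$ function, by the positive radial eigenfunction of $-\Delta$ with Robin parameter $k\tanh(k(1-r))$. Its eigenvalue tends to $\lambda_0/r^2$. On $\cC$ put $W_k=\cP g'$. Then $W_k\in H^1_0(\widehat O)$. Computing the flux through $\partial\mathbb B_r$ gives
\begin{equation}\label{eq:norm}
\|W_k\|\asymp k\,e^{k(1-r)},\qquad W_k/\|W_k\|\to e,
\end{equation}
where the phase of $e$ is chosen to make it positive. Define
$$
V_k^0=E-|A|^2+\Delta W_k/W_k\quad\text{on }O,\qquad V_k^0=V\quad\text{on }\cC .
$$
On $\cS$ we have $V_k^0=k^2|\nabla\Phi|^2+O(k)$, so $V^0_k$ satisfies (a). Since $A\cdot\nabla\Phi=0$, the error is
$$
\mathcal R_k=(H_{V_k^0}-E)W_k=-i\big(\operatorname{div}A+2A\cdot\nabla\alpha/\alpha\big)W_k1_O+\beta\,\delta_{\partial O}.
$$
The first term vanishes on the slot. The density $\beta$ of the surface term does not depend on $k$, because $\sinh0=0$.

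{\em Step 3: the true ground state.} The Dirichlet operator $H_{V_k^0}$ on $\widehat O$ converges to the direct sum of the operators of the well and of the collar. So it has a simple lowest eigenvalue $E+t_k$, with $t_k\to0$, whose normalised eigenfunction tends to $e$ and is bounded in $H^1$. Pairing this eigenfunction with $\mathcal R_k$ and using \eqref{eq:norm}, we get $t_k=O(e^{-k(\varrho-r)})$.

Rescale the eigenfunction to the form $\widehat w_k=W_k+v$ with $v\perp e$. Then $(H_{V_k^0}-E-t_k)v=t_kW_k-\mathcal R_k$. Let $\psi=(k-C_0)(\Phi-1)$ on $\cS$, extended continuously by constants to $\mathbb B_r$ and $\cC$. Put $u=e^\psi v$; it is still orthogonal to $e$. Agmon's identity reads
$$
\int|\nabla_Au|^2+\big(V_k^0-|\nabla\psi|^2-E-t_k\big)|u|^2=\re\big\langle u,\,e^\psi(t_kW_k-\mathcal R_k)\big\rangle .
$$
Fix $C_0$ so that $V_k^0-|\nabla\psi|^2\ge2k$ on $\cS$ for large $k$. The operator with potential $k$ on $\cS$ and $V_k^0$ elsewhere has the same limit as before, so its form is at least $E+\frac12$ on $e^\perp$ for large $k$. Hence the left side is at least
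$$
\Xi^2:=c_1\|u\|_{H^1}^2+k\|u\|^2_{L^2(\cS)},
$$
with $c_1>0$ independent of $k$. On the right side, $e^\psi W_k$ is bounded outside $\mathbb B_r$ and has norm $O(k)$ on $\mathbb B_r$. So the right side is at most
$$
C\big(k|t_k|\,\|u\|+\|u\|_{L^2(\cS)}+\|u\|_{L^2(\partial O)}\big)\le C'k^{-1/4}\,\Xi ,
$$
by the trace inequality $\|u\|^2_{L^2(\partial O)}\le C\|u\|_{L^2(\cS)}\|u\|_{H^1}$. Thus $\Xi\to0$. Since $\psi=0$ on $\cC$, we conclude that $\widehat w_k\to\cP g'$ in $H^1(\cC)$.

{\em Step 4: tuning.} Put $w_k=\chi\widehat w_k$ and $V_k=V_k^0-t_k+s_k$. Then
$$
(H_{V_k}-E)w_k=[H_V,\chi]\widehat w_k+s_kw_k,\qquad
\langle w_k,(H_{V_k}-E)w_k\rangle=\int|\nabla\chi|^2|\widehat w_k|^2+s_k\|w_k\|^2 .
$$
Choose the constant $s_k$ so that the last expression equals $\kappa$. Then $s_k=O(\|w_k\|^{-2})$, and $\|w_k\|\to\infty$, so $s_kw_k\to0$ in $L^2$. This gives (a) and (b).
\end{proof}

\subsection{Opening one gap by a potential}

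\begin{proposition}\label{prop:one}
Assume $d\ge3$. Let $H$ be a medium, $S_0$ a nonempty equivariant set of its slots, $\sx\in K_0(\cA)$ and $\eta>0$. For all but countably many $E$ the following holds. Place wells of ground energy $E$ in the slots of $S_0$, equivariantly. Then there are $S\subset S_0$ with $\dens S<\eta$, and a medium $\widetilde H$ whose slots are those of $H$ not in $S$, such that:
\begin{enumerate}
\item $E\notin\spec\widetilde H$, $\ [\widetilde H<E]\in\sx+\Kel$, and $|N_{\widetilde H}(E)-N_H(E)|<\eta$;
\item $\|e^{-\widetilde H}-e^{-(H\oplus H_S)}\|<\eta$, where $H_S$ is the direct sum of the wells in $S$;
\item the potentials of $\widetilde H$ and $H\oplus H_S$ agree outside a union of cells of density less than $\eta$, and the infimum of the first is at least that of the second minus $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:rank} with a parameter much smaller than $\eta$, $\eta^2$ and $\dens S_0$. If $B=0$ we may assume that $f_a\ge0$, at the cost of tripling $S$, because
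$$
f\otimes f=2f_+\otimes f_++2f_-\otimes f_--|f|\otimes|f| .
$$
By approximation we may assume that $f_a\in C_c(\Omega)$. By Lemma \ref{lem:marks} we regard $S$ as a subset of $S_0$, and we choose a connected equivariant open set $\mathcal W$ containing the slots of $S$ and the supports of the $f_a$, and meeting cells of density less than $\eta$. Let $e_a$ be the ground state of the well $a$.

For an operator $H'$ acting in a subspace orthogonal to the $e_a$, with form $\mathfrak h'$, and for equivariant data $f'_a\in L^2$ and $\kappa'_a\in\R$, consider the form
\begin{equation}\label{eq:border}
u+\sum z_ae_a\ \longmapsto\ (\mathfrak h'-E)(u)+2\re\sum\bar z_a\langle f'_a,u\rangle+\sum\kappa'_a|z_a|^2 .
\end{equation}
Let $S_+=\{a:\epsilon_a=1\}$ and $\sy=[H+K<E]+[S_+]$. Call $(H',f',\kappa')$ {\em good} if the operator of \eqref{eq:border} is invertible with negative class $\sy$. By \eqref{eq:res}, goodness survives small changes of the three entries. For $(H,f,-\epsilon)$ the form equals
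$$
(\mathfrak h-E)(u)+\langle u,Ku\rangle-\sum\epsilon_a\big|z_a-\epsilon_a\langle f_a,u\rangle\big|^2 .
$$
So this triple is good by Lemma \ref{lem:inertia}, and so is $(H,-f,-\epsilon)$. We now transform it in four steps.

{\em Step 1: point sources.} Colour $S$ with $n$ colours so that the $f_a$ of one colour have disjoint supports. For a large integer $1/h$, give colour $j$ the grid $h\Z^d+(jh/n,0,\dots,0)$, and let $\rho=h/3n$. For each point $y$ of the grid of $a$ with $f_a(y)\ne0$, take the closed ball of radius $\rho$ about $y$. We call these the balls of $a$. All the balls are disjoint, and they lie in $\mathcal W\cap\Omega$ for small $h$. Let $G_y$ be the Dirichlet Green function of $H-E$ in the ball, with pole $y$, and let $\chi_y\ge0$ be a fixed cutoff, equal to $1$ near the centre, rescaled to the ball. Put
$$
\widetilde g_a=\sum_yh^df_a(y)\,\chi_yG_y,\qquad f'_a=\sum_yh^df_a(y)\,[H,\chi_y]G_y .
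$$
Away from the poles, $(H-E)\widetilde g_a=f'_a$. If $B=0$, then $\widetilde g_a\ge0$.

After rescaling, $G_y$ tends to the Green function of $-\Delta$ in the unit ball, in $C^1$ away from the pole. Therefore $[H,\chi_y]G_y$ is $O(\rho^{-d})$, and its integral tends to $-1$. It follows that $f'_a$ stays bounded and tends weakly to $-f_a$ as $h\to0$. As $R^{1/2}=(H+c)^{-1/2}$ belongs to $\cA$, the operator $R^{1/2}\sum(f'_a+f_a)\otimes e_a$ tends to $0$ in norm. By \eqref{eq:res}, $(H,f',-\epsilon)$ is good for small $h$, which we now fix.

{\em Step 2: tunnels.} Join the slot $a$ to each pole of $\widetilde g_a$ by a smooth arc in $\mathcal W$. Since $d\ge3$, the arcs can be chosen equivariantly, mutually disjoint, and avoiding the other slots and balls. Let $O_a$ be a thin smooth regular neighbourhood of the slot and its arcs. It is obtained from a ball by pushing out fingers, so it is an obstacle. Let $H'$ be $H$ with potential $+\infty$ on all the $O_a$. By Lemma \ref{lem:conv}(3), $H'\to H$ as the obstacles shrink. We fix them so that $(H',f',-\epsilon)$ is good and $\|e^{-H'}-e^{-H}\|<\eta/2$. We then choose disjoint thin neighbourhoods $\widehat O_a$ with closures in $\mathcal W$, each avoiding the other slots and the balls of the other marks, and cutoffs $\chi_a$ as before Lemma \ref{lem:tunnel}.

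{\em Step 3: boundary data.} Let $g_a=\widetilde g_a|_{\partial O_a}$. The function $\psi_a=\chi_a\cP g_a-\widetilde g_a$, defined outside $O_a$, is smooth and vanishes on $\partial O_a$. So it lies in the domain of $H'$, and $(H'-E)\psi_a=f_{g_a}-f'_a$ there. Substitute $u+\sum z_a\psi_a$ for $u$ in \eqref{eq:border}. This replaces $f'_a$ by $f_{g_a}$. It creates no term $\bar z_az_b$ with $a\ne b$, because the supports are disjoint. By Lemma \ref{lem:inertia}, $(H',(f_{g_a}),\kappa)$ is good for certain real numbers $\kappa_a$. We may then replace $f_{g_a}$ by a nearby function $f''_a$ with the property stated in Lemma \ref{lem:tunnel}.

{\em Step 4: lowering the walls.} Let $H_k$ be the operator whose potential on each $\widehat O_a$ is given by Lemma \ref{lem:tunnel} for $f''_a$ and $\kappa_a$, and is unchanged elsewhere. Let $w_{a,k}$ be the corresponding functions. By (a), Lemma \ref{lem:conv}(1) and the monotonicity of resolvents, $H_k\to H'\oplus H_S$.

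Put $q=\sum e_a\otimes e_a$, and let $H_k^\perp$ be defined by restricting the form of $H_k$ to the kernel of $q$. If $R_k$ is the resolvent of $H_k$, that of $H_k^\perp$ is $R_k-R_kq(qR_kq)^{-1}qR_k$. Hence $H_k^\perp$ is affiliated, and converges to the direct sum of $H'$ and the excited parts of the wells. These parts lie above $E$ and are orthogonal to the $f''_a$. By (b), the triple
$$
\big(H_k^\perp,\ ((H_k-E)w_{a,k})_a,\ \kappa\big)
$$
is therefore good for large $k$. But its form \eqref{eq:border} is exactly the form of $H_k-E$ evaluated at $u+\sum z_aw_{a,k}$. The map $u+\sum z_ae_a\mapsto u+\sum z_aw_{a,k}$ is an invertible element of $1+\cA$ which matches the form domains, since the matrix $\langle e_a,w_{b,k}\rangle$ is diagonal and invertible. By Lemma \ref{lem:inertia}, $E\notin\spec H_k$ and $[H_k<E]=\sy$.

Fix a large $k$, and smooth the potential near the $\widehat O_a$ using Lemma \ref{lem:conv}(2). This gives $\widetilde H$. It satisfies (2) and (3) by construction, and (1) because $\sy\in\sx+\Kel$ and $|\tau(\sy)-N_H(E)|\le2\dens S$.
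\end{proof}

\section{Opening all the gaps}\label{sect:all}

We now prove Theorem \ref{thm:all}. Proposition \ref{prop:one} is a small perturbation only if wells are already present near the energy $E$. The induction must therefore maintain a reserve of wells whose ground energies fill out the spectrum more and more finely, while their excited levels avoid the gaps already opened. This is arranged in Lemma \ref{lem:refine}. Lemma \ref{lem:jump} deals with jumps of the integrated density of states.

\subsection{Two lemmas on configurations}

A {\em configuration} is the potential of a medium with wells placed equivariantly in some of its slots. Its operator is the direct sum of the medium and the wells. We write $N_V$ for $N_{H_V}$.

\begin{lemma}\label{lem:jump}
Let $V$ be a configuration, $s>0$ and $E_*=\inf\{E:N_V(E)\ge s\}$. Given $\eta>0$ and $n$, there is a smooth equivariant $\phi$, constant on each slot, with $\|\phi\|_{C^n}<\eta$, such that $|N_{V+\phi}-s|<\eta$ on a neighbourhood of $E_*$.
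\end{lemma}

\begin{proof}
Choose a small $\beta>0$ such that $N_V$ is continuous at $E_*\pm\beta$. For some $\theta\in[0,1]$, the function $\overline N(E)=\theta N_V(E-\beta)+(1-\theta)N_V(E+\beta)$ takes the value $s$ at $E_*$, and it is continuous there. Let $\phi$ be $\beta$ on an equivariant union of large tiles of density close to $\theta$, and $-\beta$ on the other tiles. We smooth it with a fixed mollifier, small enough to leave it constant on the slots. Then $\|\phi\|_{C^n}=O(\beta)$. As the tiles grow, the Feynman--Kac--It\^o formula shows that the Laplace transform of $dN_{V+\phi}$ tends to that of $d\overline N$. So $N_{V+\phi}\to\overline N$ at continuity points. Apply this at two such points close to $E_*$, one on each side, and use monotonicity.
\end{proof}

The {\em type} of a well of radius $r$ and ground energy $E$ is the pair $(r,\xi)$, where $\xi=e^{-E}$ is its {\em height}. Its heat operator is $\xi\Gamma_r$, where $\Gamma_r$ is norm continuous in $r$. The nonzero eigenvalues of $\Gamma_r$ are $1$ and numbers $\nu_j(r)\le1/10$, $j\ge1$, each strictly monotone in $r$. By the spectrum of a type, and the distance between two types, we mean those of their heat operators.

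\begin{lemma}\label{lem:refine}
Let $\cT$ be a finite set of types, and $L\subset[0,\infty)$ a compact set containing their spectra. Suppose that every point of $L$ is within $\delta$ of the height of a type in $\cT$. Let $L'$ be the closed $\delta$-neighbourhood of $L$ in $[0,\infty)$, and let $\xi_0>0$. For all small $\gamma>0$, and then for every $\delta'>0$, there is a finite set $\cT'$ of types such that:
\begin{enumerate}
\item each type in $\cT'$ is within $3\delta$ of a type in $\cT$;
\item their spectra lie in $L'_\gamma=L'\setminus(\xi_0-\gamma,\xi_0+\gamma)$;
\item every point of $L'_\gamma$ is within $\delta'$ of one of their heights.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\xi\in L'$, choose $(r,\xi_1)\in\cT$ with $|\xi-\xi_1|\le2\delta$. If $r'$ is close to $r$, then $\|\xi\Gamma_{r'}-\xi_1\Gamma_r\|<3\delta$. Moreover every $\xi\nu_j(r')$ is within $\delta/2$ of $L$, since $\nu_j\le1/10$. Avoiding countably many $r'$, we can also arrange that no $\xi\nu_j(r')$ equals $\xi_0$. These numbers accumulate only at $0$, so they stay at a positive distance from $\xi_0$. The same $r'$ then works, with a uniform distance, for all heights near $\xi$. By compactness of $L'$, this distance can be bounded below by one $\gamma>0$. Now take a finite $\delta'$-net of positive heights in $L'_\gamma$.
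\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

Enumerate $\cG\cap(0,\infty)$ as $t_1,t_2,\dots$, and let $\eps_n=2^{-n-3}\eps$. We construct configurations $V_n$, numbers $\delta_n>0$ and energies $E_n$ such that, with $\sh_n=e^{-H_{V_n}}$:
\begin{enumerate}[(i)]
\item $\dist(e^{-E_j},\spec\sh_n)\ge1000\,\delta_n$ and $N_{V_n}(E_j)=t_j$ for $1\le j\le n$;
\item every point of $\spec\sh_n$ is within $\delta_n$ of the height of a well of $V_n$;
\item the slots of $V_n$ have density less than $\eps_n$;
\item $\|\sh_{n+1}-\sh_n\|\le100\,\delta_n$ and $\delta_{n+1}\le\delta_n/2$;
\item $V_{n+1}=V_n+\phi_n$ outside a union $Z_n$ of cells, where $\|\phi_n\|_{C^n}<\eps_n$, and $Z_n$ contains the slots of $V_n$ and has density less than $2\eps_n$.
\end{enumerate}
To start, insert in $V^\circ$ a nonempty sparse family of wells, and let $\delta_0=\|\sh_0\|$. By (iv), condition (i) for $j\le n$ passes from $V_n$ to $V_{n+1}$.

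Suppose that $V_n$ is given. Write $\delta=\delta_n$ and $t=t_{n+1}$, and choose $\sx\in K_0(\cA)$ with $\tau(\sx)=t$. The set
$$
I=\{e^{-E}:N_{V_n}(E-0)\le t\le N_{V_n}(E)\}
$$
is a compact interval, possibly a point, with endpoints in $\spec\sh_n$. Assume first that its length is at most $10\delta$.

{\em Step 1: a buffer.} By (ii), some type of well has height within $\delta$ of $I$. Set aside a proper equivariant subset $S_0$ of the wells of this type, of small density $\rho>0$. Let $V'$ be $V_n$ with $+\infty$ on these slots, and let $E_*=\inf\{E:N_{V'}(E)\ge t-\rho/2\}$. On bounded intervals $N_{V'}=N_{V_n}+O(\rho)$, so we can fix $\rho$ with $\dist(e^{-E_*},I)<\delta$. Let $\eta$ be smaller than $\rho/10$ and $\eps_n$, and small enough for the norm estimates below. Lemma \ref{lem:jump} gives $\phi_n$ with $|N_{V'+\phi_n}-(t-\rho/2)|<\eta$ near $E_*$.

{\em Step 2: the gap.} Choose $E$ near $E_*$ which is not an eigenvalue of a well of $V'+\phi_n$, and to which Proposition \ref{prop:one} applies for the medium of $V'+\phi_n$. Put $\xi_0=e^{-E}$. Restore the wells of $S_0$ with their old radius and with height $\xi_0$; their heights change by at most $12\delta$. Now apply Proposition \ref{prop:one}. Let $S_1=S_0\setminus S$ be the remaining buffer, so $\dens S_1>\rho-\eta$. With the wells of $S_1$ omitted, the operator has $E$ in its resolvent set, with class in $\sx+\Kel$ and label within $2\eta$ of $t-\rho/2$.

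Let $L$ be the spectrum of the full heat operator at this point. For small $\eta$, this operator is within $13\delta$ of $\sh_n$, and the heights of the wells outside $S_0$ have changed by at most $\delta$. So every point of $L$ is within $15\delta$ of one of these heights.

{\em Step 3: the new reserve.} Apply Lemma \ref{lem:refine} to the types of the wells outside $S_0$, with $15\delta$ in place of $\delta$. Take $\gamma<\min(\delta,\xi_0/2)$ so small that $(\xi_0-\gamma,\xi_0+\gamma)$ contains no spectrum except the height of $S_1$. Put $\delta_{n+1}=\gamma/2000$ and $\delta'=\delta_{n+1}/2$. For each type in $\cT'$, convert to it a nonempty equivariant set of wells of a type within $45\delta$. We take these sets disjoint, and so sparse that the label at $E$ changes by less than $\eta$. Spectral projections of wells are elementary. So the class $\sy$ at $E$, with $S_1$ omitted, still lies in $\sx+\Kel$.

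{\em Step 4: the exact label.} We have $\sx-\sy\in\Kel$ and $|\tau(\sx-\sy)-\rho/2|<3\eta$. By Lemma \ref{lem:marks}(2), $\sx-\sy$ is the class of a subset of $S_1$. Give these wells the height $\xi_0+\gamma$, and the other wells of $S_1$ the height $\xi_0-\gamma$. The spectrum of the full heat operator now lies in $L'_\gamma$, and the class at $E$ is $\sx$.

{\em Step 5: unsealing.} Keep a set of wells of density less than $\eps_{n+1}$ which contains every type in $\cT'$. In the other slots replace $+\infty$ by a large constant and smooth the potential, so that they become part of the medium. By Lemma \ref{lem:conv} we can do this while changing the heat operator by less than $\delta_{n+1}/2$. This defines $V_{n+1}$, and we put $E_{n+1}=E$. The total change of the heat operator is at most $(13+45+1+1)\delta$, and (i)--(v) hold.

If $I$ is longer than $10\delta$, then $t$ already labels a gap. Let $\xi_0=e^{-E}$ be the midpoint of $I$, put $\phi_n=0$, and perform only Steps 3 and 5, with no buffer, with $L=\spec\sh_n$, and with $\delta$ in place of $15\delta$. The heat operator changes by less than $4\delta$, so the label at $E$ remains $t$. This completes the induction.

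By (iv), $\sh_n$ converges in norm to some $\sh\in\cA$, and $\|\sh-\sh_n\|\le200\,\delta_n$. All heights used are bounded, so the potentials of all the wells have a common lower bound. Apart from the insertion of such wells, stage $n$ lowers the infimum of the potential by at most $2\eps_n$. Hence the $V_n$ are uniformly bounded below.

By (v) and the Borel--Cantelli lemma, for almost every $\omega$ each cell lies in only finitely many $Z_n$. For such $\omega$, the $V_n$ converge in $C^\infty_{\rm loc}$ to a smooth potential $V$. Outside $\bigcup Z_n$, which has density less than $\eps$, we have $|V-V^\circ|<\eps$. By the Feynman--Kac--It\^o formula and dominated convergence, $\sh_n\to e^{-H_V}$ strongly. So $e^{-H_V}=\sh$ almost everywhere, and $V$ is admissible. By (i), each $E_j$ lies in a gap of $H_V$ with label $t_j$.

Finally, the $t_j$ are dense in $(0,\infty)$. So $N_V$ has no jump, and the spectrum has no isolated point. An open interval meeting the spectrum is one on which $N_V$ is not constant, so it contains a gap. \qed

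\section{Bounded potentials and the 2D case}

In this section we prove Theorem \ref{thm:finite}. In the plane the tunnels would have to cross, so we use the lowest Landau level instead. The following lemma is an equivariant form of the density of Toeplitz operators, cf.~\cite{BC}.

\begin{lemma}\label{lem:toeplitz}
Let $M=\R^2$ and $B\ne0$, and let $\Pi\in\cA$ be the projection onto the lowest Landau level. The operators $\Pi W\Pi$, with $W$ a smooth real equivariant potential, are dense in the self-adjoint part of $\Pi\cA\Pi$.
\end{lemma}

\begin{proof}
The algebra $\Pi\cA\Pi$ is the closed span of the sums $\sum_n\nu(T^n\omega)U_nbU_n^*$, where $\nu$ is locally constant and $b=\Pi f\otimes\Pi g$, with $f,g$ compactly supported. The sum depends continuously on the integral kernel of $b$ in the Schwartz topology.

The magnetic translations $U_v$, $v\in\R^2$, act irreducibly on the range of $\Pi$, and $\Pi f$, $\Pi g$ are smooth vectors. By the Weyl calculus, $b=\int\widehat b(v)\,U_v\Pi\,dv$ with $\widehat b$ a Schwartz function, on which the kernel depends continuously. We may thus approximate $\widehat b$ by a compactly supported function. Now
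$$
\Pi e^{i\zeta\cdot x}\Pi=e^{-|\zeta|^2/4|B|}\,U_{v(\zeta)}\Pi
$$
for a linear isomorphism $\zeta\mapsto v(\zeta)$. Dividing by the Gaussian, we approximate $b$ by $\Pi w\Pi$ with $w$ a Schwartz function, and then with $w\in C_c^\infty$. The sum becomes $\Pi W\Pi$ with $W=\sum_n\nu(T^n\omega)w(\cdot-n)$. Finally take real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We first find a smooth equivariant potential, and energies $E_1<\dots<E_m$ outside its spectrum, whose classes $\sy_j$ lie in $\sx_j+\Kel$ and have arbitrarily small traces. Put $\sx_0=\sy_0=0$.

Suppose that $d\ge3$. Start from the medium with constant potential $2$ and one slot in each cell. Apply Proposition \ref{prop:one} successively, at increasing energies $E_j\in(0,1)$, with rapidly decreasing $\eta$. The wells added at step $j$ have no spectrum below $E_j$, so the earlier gaps keep their classes by part (2). For the same reason $3/2$ stays outside the spectrum, and its label is the total density of the wells used. So the $\tau(\sy_j)$ are small. Fill the remaining slots with a large constant and smooth the potential.

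Suppose that $M=\R^2$ and $B\ne0$. By the proof of Corollary \ref{cor:small}, some nonzero elementary projection is equivalent to a subprojection of $\Pi$. That corollary and Lemma \ref{lem:marks}(1) then give orthogonal projections $P_1,\dots,P_m\le\Pi$ of small trace, with $[P_j]\in\sx_j-\sx_{j-1}+\Kel$. By Lemma \ref{lem:toeplitz}, choose $W$ with $\|\Pi W\Pi-\sum_j(j-m-1)P_j\|<1/4$. For small $s>0$, first-order perturbation theory of the isolated eigenvalue $|B|$ shows that $E_j=|B|+s(j-m-\frac12)$ is outside $\spec H_{sW}$, with class $[P_1]+\dots+[P_j]$.

Suppose that $M=\R^2$ and $B=0$. The real $K$-groups of $C(\Sigma,\R)$ vanish in degrees $-1$ and $-2$. The real Pimsner--Voiculescu sequence \cite{Sch}, applied twice, therefore gives $K_0(\cA)=\Kel$. We take the zero potential and negative energies $E_j$.

In all cases, $(\sx_j-\sy_j)-(\sx_{j-1}-\sy_{j-1})$ lies in $\Kel$ and has positive trace. By Lemma \ref{lem:marks}(2) it is the class of a marking $S_j$. Insert a slot for each mark of each $S_j$, with distinct centres. If $\varrho$ is small, this preserves the gaps and the classes $\sy_j$, by Lemma \ref{lem:conv}(3). In the slots of $S_j$ place wells with ground energy in $(E_{j-1},E_j)$, where $E_0=E_1-1$. Their excited levels lie above $E_m$ when $\varrho$ is small. The class at $E_j$ is now $\sy_j+[S_1]+\dots+[S_j]=\sx_j$. By Lemma \ref{lem:conv} we may replace $+\infty$ by a large constant and smooth the potential.
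\end{proof}

\section{The case of zero magnetic field}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Theorem \ref{thm:finite} it suffices to prove $\cG\subset\Z[\mu]$. Let $X=\Sigma\times_{\Z^p}\R^p$ be the suspension. We use two known results. The first is the real Connes--Thom isomorphism $KO^p(X)\cong K_0(\cA)$, which complexifies to the usual one \cite{Con,Sch}. The second is the measured index theorem; see \cite{BO} or \cite[Section 3.3]{BM}. It says that the trace of the class corresponding to $y\in K^p(X)$ is, up to sign, the pairing of the degree $p$ component $\ch_p(y)$ with the Ruelle--Sullivan current of $\mu$. This pairing maps $\check H^p(X;\Z)\cong C(\Sigma,\Z)_{\Z^p}$ onto $\Z[\mu]$. So we need only show that $\ch_p(y\otimes\mathbb C)$ is integral for every $y\in KO^p(X)$.

The space $X$ is an inverse limit of finite complexes of dimension $p$, so we may replace it by such a complex $Y$. For $0\le j\le5$, the group $KO^j(\mathrm{pt})$ is $\Z$ if $j=0,4$, and is zero otherwise. In the Atiyah--Hirzebruch spectral sequence, only $H^{p-4}(Y;\Z)$ and $H^p(Y;\Z)$ therefore contribute to $KO^p(Y)$.

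The first group vanishes for $p\le3$. For $p=4$, each of its elements is the leading term of a class pulled back from a finite set. For $p=5$, each is the leading term of a class pulled back from a circle, since $H^1(Y;\Z)=[Y,S^1]$. Such pull-backs have $\ch_p=0$. After subtracting one of them, $y$ vanishes on the $(p-1)$-skeleton. It then comes from a wedge of $p$-spheres, where the Chern character is integral.
\end{proof}

\begin{remark}
The inclusion just proved uses neither freeness nor unique ergodicity. It says nothing about the {\em complex} $K$-theory of $C(\Sigma)\rtimes\Z^p$. That group also has a spectral meaning. If $\Theta$ is a nonzero integer matrix, the multiplier is cohomologically trivial, and Theorem \ref{thm:finite} realises every complex class of positive trace.
\end{remark}

\appendix

\section{The magnetic frequency group in 3D}\label{app}

We show that $\cG$ cannot be replaced in our theorems by the magnetic frequency group of \cite{BM}. Let $p=3$ and $\mathbf b=(\Theta_{23},\Theta_{31},\Theta_{12})\ne0$. To a $1$-cocycle of $\Z^3$ with values in $C(\Sigma,\Z)$, attach the vector of the integrals of its values on the three generators. These vectors form a group $\mathcal M\subset\R^3$. The index computation of \cite[Section 7]{BM} gives
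$$
\cG=\Z[\mu]+\mathbf b\cdot\mathcal M .
$$
The magnetic frequency group is $\Z[\mu]+\sum_{j<k}\Theta_{jk}\Z_{jk}[\mu]$. Here $\Z_{12}[\mu]$ consists of the integrals of the integer-valued functions that are invariant under the first two generators modulo coboundaries of the third, and similarly for the other pairs.

Let $\Z^3$ act on the circle by the rotations $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, and let $\Sigma$ be the circle cut along the orbit of $0$. Assume that the six numbers $\alpha_j$ and $\Theta_{jk}$, $j<k$, are algebraically independent. The action is free and uniquely ergodic, each generator acts minimally, and $\Z[\mu]=\Z+\sum\Z\alpha_j$.

Recording the jumps of a function gives an exact sequence $0\to\Z\to C(\Sigma,\Z)\to\mathcal I\to0$, where $\mathcal I$ is the augmentation ideal of $\Z[\Z^3]$. The group ring has no cohomology in degrees $0$ and $1$, so $H^1(\Z^3;\mathcal I)\cong\Z$. The cocycle $c_n(x)=\lfloor x+n\cdot\alpha\rfloor-\lfloor x\rfloor$ maps to a generator. Hence $\mathcal M=\Z^3+\Z\alpha$, and
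$$
\cG=\Z+\sum_j\Z\alpha_j+\sum_{j<k}\Z\Theta_{jk}+\Z\,(\mathbf b\cdot\alpha).
$$
By the cocycle identity, the integral $\alpha_3$ of $c_{(0,0,1)}$ belongs to $\Z_{12}[\mu]$. So $\Theta_{12}\alpha_3$ lies in the magnetic frequency group, but not in $\cG$. The equality for strongly minimal actions in \cite[Conjecture 2]{BM} therefore fails in 3D. The argument given for it in \cite[Section 7]{BM} identifies the range of a sum of three maps with the sum of their ranges. The inclusion proved there is not affected.

\end{document}
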